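# Making $K_{r+1}$-free graphs bipartite: Sudakov's conjecture for all odd $r$ and all $r\ge 100$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sudakov conjectured in 2007 that, for every $r\ge 4$, the balanced complete $r$-partite graph is the $K_{r+1}$-free graph farthest from being bipartite. He proved this for $r=3$, and the only other known case was $r=5$. We prove the conjecture for every odd $r\ge7$ and every even $r\ge100$. For the even case we improve Füredi's stability theorem by a constant factor independent of $r$. This also proves a conjecture of de Lima, Nikiforov and Oliveira on the least signless Laplacian eigenvalue for $r\ge 100$. The proofs do not use a computer.

## 1. Introduction

Let $D_k(G)$ be the least number of edges whose deletion makes $G$ $k$-partite. The complete $r$-partite graph with parts of size $n/r$ has $D_2=\beta_rn^2$, where

$$\beta_r=\frac{(r-1)^2}{4r^2}\quad(r\text{ odd}),\qquad \beta_r=\frac{r-2}{4r}\quad(r\text{ even}).$$

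Settling a conjecture of Erdős, Sudakov [10] proved that every $K_4$-free graph on $n$ vertices has $D_2\le\beta_3n^2=n^2/9$. He proposed the following extension.

**Conjecture (Sudakov).** For every $r\ge4$, every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies $D_2(G)\le\beta_rn^2$.

Hu, Lidický, Martins, Norin and Volec [9] proved the case $r=5$ using flag algebras. To our knowledge all other cases were open; see [2] for a recent account. A balanced version of the case $r=3$ is proved in [1].

**Theorem 1.** Let $r\ge7$ be odd, or let $r\ge100$ be even. Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies
$$D_2(G)\le\beta_rn^2 .$$
For $r\neq100$, equality holds only for the complete $r$-partite graph with equal parts.

Together with [9, 10], this settles the conjecture for every forbidden clique of even order, and for all but finitely many cliques. We do not settle the even values $4\le r\le98$.

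For an $n$-vertex graph $G$ put
$$t_r(G)=\Big(1-\frac1r\Big)n^2-2e(G).$$
Füredi [8] proved that a $K_{r+1}$-free graph with $s$ fewer edges than the $r$-partite Turán graph has $D_r\le s$. In particular,

$$2D_r(G)\le t_r(G)\qquad\text{for every $K_{r+1}$-free graph }G. \tag{1}$$

Hu et al. [9] conjectured that the right side can be multiplied by $4/5$. They proved this for $r\le4$, and for larger $r$ obtained a saving that tends to $0$ as $r$ grows. We obtain a uniform saving.

**Theorem 2.** For every $r\ge1$, every $K_{r+1}$-free graph $G$ satisfies $2D_r(G)\le\frac{49}{50}\,t_r(G)$.

Let $q_{\min}(G)$ be the least eigenvalue of the signless Laplacian of $G$. De Lima, Nikiforov and Oliveira [5] proved that $q_{\min}(G)<(1-\frac3{3r-1})n$ for $K_{r+1}$-free graphs with $r\ge 3$. They conjectured that the best constant is $1-\frac2r$, which is attained by the complete $r$-partite graph with equal parts.

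**Corollary 3.** For $r\ge100$, every $K_{r+1}$-free graph $G$ on $n$ vertices has $q_{\min}(G)\le(1-\frac2r)n$.

**Method.** For odd $r$ we adapt the scheme that Buczek, Grzesik and Kuc [4] use for bisections of $K_4$-free graphs, which builds on [3, 6, 10]. Several cuts are rooted at a vertex or an oriented edge, and the undecided vertices are placed at random with a bias. Averaging over the root then shows that the cuts cannot all be bad.

For larger cliques the common neighbourhood of the root edge is no longer independent. We partition it using (1) and randomise whole classes instead of single vertices. Three cuts and one explicit linear combination then handle all odd $r\ge7$.

For even $r$ we follow [9] in passing through a strengthening of (1). The proof of Theorem 2 combines an edge-deletion argument (Lemma 5) with a weighted form of an exchange argument of Fajtlowicz [7].

## 2. Notation

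Let $G=(V,E)$. We write $N(v)$ for the neighbourhood of $v$ and put $W(v)=V\setminus N(v)$, so that $v\in W(v)$. For $X,Y\subseteq V$, let $a(X,Y)$ be the number of adjacent ordered pairs in $X\times Y$, and put
$$h(X,Y)=|X||Y|-a(X,Y),\qquad a(X)=a(X,X)=2e(X).$$
Thus $t_r(G)=h(V,V)-n^2/r$. Every graph satisfies

$$\sum_{v\in V}a(W(v))=\sum_{v\in V}h(W(v),N(v)), \tag{2}$$

because each side is twice the number of vertex triples that span exactly one edge.

## 3. Proof of Theorem 1 for odd $r$

Let $r\ge7$ be odd and put $m=r-2$. Deleting isolated vertices lowers $n$ and does not change $D_2$, so we may assume that there are none.

Throughout this section, sizes of vertex sets are measured in units of $n/r$. Numbers of pairs and edges, including $a$, $h$, $t_k$ and $D_k$, are measured in units of $(n/r)^2$. Thus $|V|=r$, and we must show that $4D_2(G)\le(r-1)^2$. Put $t=t_r(G)=h(V,V)-r$.

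### 3.1. A random oriented edge

Choose $v_1\in V$ uniformly, and then $v_2\in N(v_1)$ uniformly. Partition $V$ into
$$S_1=W(v_1),\qquad S_2=N(v_1)\setminus N(v_2),\qquad R=N(v_1)\cap N(v_2).$$
Write $|S_1|=s_1$, $|S_2|=s_2$ and $|R|=mw$. These sizes sum to $r$, so there are unique reals $x,y$ with
$$s_1=1+(r-1)x,\qquad s_2=1-x+my,\qquad w=1-x-y.$$
Define
$$q=s_1^2+s_2^2+mw^2-r=r(r-1)x^2+(r-1)my^2$$
and
$$A=h(S_1,S_2),\quad B=h(S_1,R),\quad C=h(S_2,R),\quad \tau=t_m(G[R])=h(R,R)-mw^2.$$
Clearly $A,B,C\ge0$. Since $G[R]$ is $K_{m+1}$-free, also $\tau\ge0$.

We write $X\equiv Y$ if the random variables $X$ and $Y$ have the same expectation.

**Lemma 4.** We have
$$a(S_1)\equiv A+B,\qquad a(S_2)\equiv C,\qquad t\equiv q+A+B+C+\tau, \tag{3}$$
$$x\equiv x^2+\frac mr y^2+\frac{A+B+C+\tau}{r(r-1)},\qquad y\equiv xy+y^2+\frac{C+\tau}{(r-1)m}. \tag{4}$$

*Proof.* The first two relations are (2), applied to $G$ and to $G[N(v_1)]$. The third follows from them and the identity
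$$t=q-a(S_1)-a(S_2)+2(A+B+C)+\tau.$$

The mean of $s_1$ is $h(V,V)/r=1+t/r$. Hence $r(r-1)x\equiv t$, which gives the first relation in (4).

Put $N=N(v_1)$, so that $|N|=(r-1)(1-x)$. Given $v_1$, the mean of $s_2$ is $h(N,N)/|N|$. Therefore
$$h(N,N)\equiv|N|s_2=(r-1)(1-x)^2+(r-1)m(1-x)y.$$
On the other hand,
$$h(N,N)=s_2^2-a(S_2)+2C+mw^2+\tau\equiv(r-1)(1-x)^2+(r-1)my^2+C+\tau.$$
Comparing the two gives the second relation in (4). ∎

### 3.2. A family of random cuts

Fix $\alpha_1,\alpha_2\in[-1,1]$ and an odd integer $b$ with $|b|\le m$. Given the root edge, use (1) to partition $R$ into classes $R_1,\dots,R_m$, possibly empty, with $\sum_i a(R_i)\le\tau$. Define $\sigma:V\to\{\pm1\}$ by the following independent choices.

* Each vertex of $S_i$ receives its own random sign with mean $\alpha_i$.
* The classes $R_1,\dots,R_m$ receive a uniformly random vector of $m$ signs with sum $b$. Each vertex of $R$ takes the sign of its class.

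The sign of a class has mean $b/m$. The product of the signs of two distinct classes has mean
$$\gamma=\frac{b^2-m}{m(m-1)}\le1.$$

Let $\Sigma$ be the sum of $\sigma(v)\sigma(v')$ over adjacent ordered pairs, in our units. Four times the number of uncut edges equals $a(V)+\Sigma$. Here $a(V)=r(r-1)-t$, so
$$(r-1)^2-4D_2(G)\ge t-(r-1)-\mathbb E\,\Sigma .$$
Since $a(R)=m(m-1)w^2-\tau$, the mean of $\Sigma$ given the root is at most
$$\begin{aligned}&\alpha_1^2a(S_1)+\alpha_2^2a(S_2)+2\alpha_1\alpha_2(s_1s_2-A)\\&\quad+\frac{2b}{m}\big(\alpha_1(s_1mw-B)+\alpha_2(s_2mw-C)\big)+(b^2-m)w^2+(1-2\gamma)\tau .\end{aligned}$$
Averaging over the root and using (3), we obtain

$$(r-1)^2-4D_2(G)\ge\mathbb E(P+\Lambda), \tag{5}$$

where
$$P=2q+1-(1-\alpha_1^2)s_1^2-(1-\alpha_2^2)s_2^2-(\alpha_1s_1+\alpha_2s_2+bw)^2,$$
$$\Lambda=(1-\alpha_1^2+2\alpha_1\alpha_2)A+\Big(1-\alpha_1^2+\frac{2b\alpha_1}m\Big)B+\Big(1-\alpha_2^2+\frac{2b\alpha_2}m\Big)C+2\gamma\tau .$$

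### 3.3. Three cuts

We apply (5) with $(\alpha_1,\alpha_2,b)$ equal to
$$(1,\,1,\,-3),\qquad(-\tfrac12,\,1,\,-1),\qquad(1,\,-\tfrac23,\,-1).$$
The corresponding expressions are
$$\begin{aligned}
P_1&=2q+2(r+1)(x+y)-(r+1)^2(x+y)^2,\\
P_2&=2q+(r-1)(y-2x)-(r-1)^2(x^2-xy+y^2),\\
P_3&=2q-2(my-x)-(my-x)^2+\tfrac43(1+my-x)(rx+y)-(rx+y)^2,
\end{aligned}$$
and
$$\begin{aligned}
\Lambda_1&=2A-\tfrac6m(B+C)+\tfrac{2(11-r)}{m(r-3)}\,\tau,\\
\Lambda_2&=-\tfrac14A+\big(\tfrac34+\tfrac1m\big)B-\tfrac2m(C+\tau),\\
\Lambda_3&=-\tfrac43A+\big(\tfrac59+\tfrac4{3m}\big)C-\tfrac2m(B+\tau).
\end{aligned}$$

Each $P_i$ is a quadratic polynomial in $x,y$ with no constant term. Substituting (4) into its linear terms gives
$$P_i\equiv Q_i+\ell_i(A+B)+\ell_i'(C+\tau),\qquad Q_i=(r-1)^2x^2+\mu_ixy+\nu_iy^2,$$
with the following coefficients.

| $i$ | $\ell_i$ | $\ell_i'$ | $\mu_i$ | $\nu_i$ |
|---|---|---|---|---|
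| 1 | $\frac{2(r+1)}{r(r-1)}$ | $\frac{4(r+1)}{rm}$ | $-2r(r+1)$ | $(r-1)(r-3)-\frac4r$ |
| 2 | $-\frac2r$ | $\frac1m-\frac2r$ | $r(r-1)$ | $\frac{(r-1)m^2}{r}$ |
| 3 | $\frac{4r+6}{3r(r-1)}$ | $\frac4{3m}-\frac2r$ | $\frac{r(4r-14)}3$ | $m^2+\frac{8m}3+\frac{2m}r+\frac13$ |

Add the three instances of (5) with weights
$$\omega_1=3(r-3),\qquad\omega_2=r+11,\qquad\omega_3=r+9,$$
whose sum is $\Omega=5r+11$. This gives

$$\Omega\big((r-1)^2-4D_2(G)\big)\ge\mathbb E\Big(\sum_i\omega_iQ_i+c_AA+c_BB+c_CC+c_\tau\tau\Big), \tag{6}$$

with coefficients that we now compute.

**The four coefficients are positive.** From the table,
$$\ell:=\sum_i\omega_i\ell_i=\frac{16r^2-54r+66}{3r(r-1)},\qquad \sum_i\omega_i\ell_i'=\frac{31r^2-99r+132}{3rm}.$$
Adding the contributions of the $\Lambda_i$, we get
$$c_A=\frac{53r-393}{12}+\ell,\qquad c_B=\frac{3(r+11)}4-19+\frac9m+\ell,$$
$$c_C=\frac{5r^3-40r^2+9r+396}{9rm},\qquad c_\tau=\frac{r^2-21r+132}{3rm}.$$
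For $r\ge7$ we have $\ell>3.7$, as this is equivalent to $4.9r^2-42.9r+66>0$. We check the coefficients in turn.

* We have $c_A>-\frac{22}{12}+3.7>0$.
* The difference $c_B-\ell$ equals $-3.7$ at $r=7$ and is increasing for $r\ge7$. So $c_B>0$.
* The numerator of $c_C$ equals $214$ at $r=7$, and $5r^3\ge40r^2$ for $r\ge8$. So $c_C>0$.
* The numerator of $c_\tau$ has negative discriminant. So $c_\tau>0$.

**The quadratic form is positive definite.** For $r\ge7$, each $\nu_i$ is at least $\frac12(r-1)^2$. Also $0\le\mu_2,\mu_3\le\frac43(r-1)^2$, and
$$0\le-\omega_1\mu_1=6r(r+1)(r-3)\le6r(r-1)^2\le\tfrac43\Omega(r-1)^2.$$
Hence $|\sum_i\omega_i\mu_i|\le\frac43\Omega(r-1)^2$, and
$$\sum_i\omega_iQ_i\ge\Omega(r-1)^2\Big(x^2-\tfrac43|xy|+\tfrac12y^2\Big)=\Omega(r-1)^2\Big(\big(|x|-\tfrac23|y|\big)^2+\tfrac1{18}y^2\Big).$$

So the right side of (6) is nonnegative, and $4D_2(G)\le(r-1)^2$.

If equality holds, then $x,y,A,B,C,\tau$ vanish for every root edge. By (3), $t=0$. Turán's theorem then shows that $G$ is complete $r$-partite with equal parts. ∎

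## 4. Proof of Theorem 2

We return to ordinary cardinalities, and put
$$k=2+\frac1{49}=\frac{99}{49}.$$
The proof removes one colour class at a time. The natural class is $W(v)$, because $G-W(v)$ is $K_r$-free. The next lemma gives a better choice when $W(v)$ is mostly independent.

**Lemma 5.** Let $G$ be $K_{r+1}$-free and let $v\in V$. Suppose that $W(v)$ contains an independent set $I$ with $|W(v)\setminus I|\le|I|/k^2$. Then there are $T\subseteq V$ and $F\subseteq E(G-T)$ such that $G-T-F$ is $K_r$-free and
$$h(T,V\setminus T)\ge k\,\big(e(T)+|F|\big).$$

*Proof.* Put $S=W(v)$, $s=|I|>0$ and $j=|S\setminus I|\le s/k^2$. For $x\in S\setminus I$ define
$$\mu(x)=\min\{\,|W(y)\setminus S| : y\in N(x)\cap S\,\},$$
with $\min\emptyset=\infty$. List $S\setminus I$ as $x_1,\dots,x_j$ in nondecreasing order of $\mu$. Let $z$ be the largest index with
$$\mu(x_z)+z-1\le s/k,$$
or $z=0$ if there is none. Put
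$$T=S\setminus\{x_1,\dots,x_z\},\qquad \theta=s/k-z>0,\qquad M=h(T,V\setminus S).$$
By the choice of $z$,

$$\mu(x_i)+z-1\le s/k\quad(i\le z),\qquad\quad \mu(x_i)>\theta\quad(i>z). \tag{7}$$

*Definition of $F$.* For $i\le z$ let $U_i=(V\setminus S)\cup\{x_1,\dots,x_{i-1}\}$. Choose $y_i\in N(x_i)\cap S$ to minimise $f_i=|W(y_i)\cap U_i|$. Let $F$ consist of all edges from $x_i$ to $W(y_i)\cap U_i$, for all $i\le z$. Then $|F|\le\sum_i f_i$.

Let $K$ be a clique of $G-T-F$. If $K$ contains none of $x_1,\dots,x_z$, then $K\subseteq N(v)$. Otherwise take the largest $i$ with $x_i\in K$. Then $K\setminus\{x_i\}\subseteq U_i$, and the definition of $F$ gives $K\subseteq N(y_i)$. In both cases $K$ extends to a larger clique of $G$. So $G-T-F$ is $K_r$-free.

*The size of $F$.* Put $p_i=|W(x_i)\cap I|$, so that $x_i$ has $s-p_i$ neighbours in $I$. Each of these neighbours was a candidate for $y_i$. Hence
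$$(s-p_i)f_i\le h(I,U_i)\le M+\sum_{l<i}p_l .$$
We also have $f_i\le\mu(x_i)+i-1$. Together these give
$$sf_i\le M+\sum_{l<i}p_l+(\mu(x_i)+i-1)p_i.$$
Summing over $i\le z$ and using (7),

$$s|F|\le zM+\sum_{i\le z}(\mu(x_i)+z-1)p_i\le zM+\frac sk\sum_{i\le z}p_i. \tag{8}$$

*The edges inside $T$.* Since $I$ is independent, every edge inside $T$ has an end $x_i$ with $i>z$. By (7), every neighbour $y\in T$ of such a vertex satisfies $|W(y)\setminus S|>\theta$. So $x_i$ has at most $M/\theta$ neighbours in $T$. Since $k\ge2$,
$$j-z\le\frac s{k^2}-z\le\frac{\theta^2}s.$$
Therefore $e(T)\le(j-z)M/\theta\le\theta M/s$.

Combining this with (8) and $\theta+z=s/k$, we get
$$k\big(e(T)+|F|\big)\le M+\sum_{i\le z}p_i\le h(T,V\setminus T).\qquad∎$$

We also need an elementary inequality.

**Lemma 6.** Let $d>0$, $0\le\rho\le0.804$ and $0<g\le1-5(d-1)^2+\frac5{49}(1-\rho^2)d^2$. Then
$$d\Big(\rho g+\frac{53}{96}(1-\rho)\Big)\le1.$$

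*Proof.* The function $1-5(d-1)^2+\frac5{49}d^2$ is decreasing for $d\ge\frac43$. It is less than $\frac23$ at $d=\frac43$ and negative at $d=\frac32$. So if $d\ge\frac43$, then $g<\frac23$ and $d<\frac32$. The claim follows in this case, since $\frac{53}{96}<\frac23$.

Now let $d\le\frac43$. From $(\rho-0.8)^2(\rho+1.6)\ge0$ we get $\rho-\rho^3\le1.024-0.92\rho$. Hence the quantity to be bounded is at most
$$d\Big(\rho\big(1-5(d-1)^2\big)+\tfrac5{49}(1.024-0.92\rho)d^2+\tfrac{53}{96}(1-\rho)\Big).$$
This is affine in $\rho$, so it suffices to check the two endpoints.

At $\rho=0$ it is at most $\frac43(0.186+0.553)<1$.

At $\rho=0.804$ it is at most $d\,(0.9123+0.0291d^2-4.02(d-1)^2)$, which is less than $1$ for $d\le1$. For $d=1+\delta$ with $\delta\ge0$, it is at most
$$0.9415+\delta-3.93\delta^2-3.99\delta^3 .$$
Since $(\delta-0.1)^2(\delta+0.2)\ge0$, we have $\delta^3\ge0.03\delta-0.002$. So the last expression is at most
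$$0.9495+0.881\delta-3.93\delta^2\le0.9495+\frac{0.881^2}{15.72}<1.\qquad∎$$

**Proof of Theorem 2.** We use induction on $r$. The cases $r=1$ and $n=0$ are trivial. Let $r\ge2$ and $n\ge1$, and put $u=n/r$.

*Step 1: a sufficient condition.* Suppose that $T\subseteq V$ and $F\subseteq E(G-T)$ are such that $G'=G-T-F$ is $K_r$-free. Then
$$D_r(G)\le D_{r-1}(G')+e(T)+|F|.$$
Let $V'=V\setminus T$ and $n'=|V'|$. We have $n'^2/(r-1)\ge2un'-(r-1)u^2$ and $t_r(G)=h(V,V)-2un+ru^2$. Hence, with $h$ computed in $G$,
$$\begin{aligned}t_{r-1}(G')&\le h(V',V')+2|F|-2un'+(r-1)u^2\\&=t_r(G)-(|T|-u)^2-2h(T,V')+2e(T)+2|F|.\end{aligned}$$
By induction, $\frac{100}{49}D_{r-1}(G')\le t_{r-1}(G')$. The required bound $\frac{100}{49}D_r(G)\le t_r(G)$ therefore holds whenever

$$(|T|-u)^2+2h(T,V\setminus T)\ge2k\big(e(T)+|F|\big). \tag{9}$$

Assume for a contradiction that no such pair $(T,F)$ satisfies (9).

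*Step 2: two consequences.* By Lemma 5, for every vertex $v$ and every independent set $I\subseteq W(v)$,

$$\frac{|I|}{|W(v)|}<\frac{k^2}{k^2+1}=\frac{9801}{12202}<0.804. \tag{10}$$

Also, (9) fails for $T=W(v)$ and $F=\emptyset$. Summing these failures over $v$ and using (2) gives
$$\sum_v(|W(v)|-u)^2<\frac1{49}\sum_va(W(v)).$$
Define
$$d(v)=\frac{|W(v)|}u,\qquad g(v)=1-5(d(v)-1)^2+\frac5{49}\cdot\frac{a(W(v))}{u^2}.$$
The last inequality says that

$$\sum_{v\in V}g(v)>n. \tag{11}$$

Since $a(W(v))\le u^2d(v)^2$ and $\max_d\big(\frac{d^2}{49}-(d-1)^2\big)=\frac1{48}$, every vertex has $g(v)\le\frac{53}{48}$.

*Step 3: an exchange argument.* Let $V^+=\{v:g(v)>0\}$. Among the largest cliques of $G[V^+]$, choose $K$ with $\sum_{v\in K}g(v)$ as large as possible. Then $|K|\le r$, and the sets $W(v)$ with $v\in K$ cover $V^+$.

For $v\in K$, let $I_v$ be the set of vertices of $V^+\cap W(v)$ that are adjacent to all of $K\setminus\{v\}$. It has two properties.

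* $I_v$ is independent. Otherwise, replacing $v$ by the two ends of an edge in $I_v$ would enlarge $K$.
* $g(x)\le g(v)$ for all $x\in I_v$, because $x$ can replace $v$ in $K$.

A vertex of $V^+$ that lies in no $I_v$ lies in $W(v)\setminus I_v$ for at least two vertices $v\in K$. Hence
$$\sum_{x\in V}g(x)\le\sum_{x\in V^+}g(x)\le\sum_{v\in K}\Big(|I_v|\,g(v)+\frac{53}{96}\,|W(v)\setminus I_v|\Big).$$

Fix $v\in K$ and put $\rho=|I_v|/|W(v)|$. By (10), $\rho<0.804$. Since $I_v$ is independent, $a(W(v))\le(1-\rho^2)|W(v)|^2$. Lemma 6, with $d=d(v)$ and $g=g(v)$, shows that the term of $v$ in the last sum is at most $u$.

Thus $\sum_xg(x)\le ru=n$, contradicting (11). ∎

## 5. Proof of Theorem 1 for even $r$, and of Corollary 3

Let $r\ge100$, let $G$ be $K_{r+1}$-free, and put $p=\frac{r-2}{2(r-1)}$. Then
$$\eta:=\frac{49}{50}\cdot\frac{1-p}p=\frac{49}{50}\cdot\frac r{r-2}\le1,$$
with strict inequality for $r>100$. Theorem 2 gives

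$$p\,e(G)+(1-p)D_r(G)\le p\Big(e(G)+\frac\eta2\,t_r(G)\Big)\le p\Big(1-\frac1r\Big)\frac{n^2}2=\frac{r-2}{4r}\,n^2. \tag{12}$$

Fix a partition of $V$ into $r$ classes with exactly $D_r(G)$ edges inside the classes.

**Theorem 1 for even $r$.** Split the classes uniformly at random into two groups of $r/2$. Two distinct classes fall in the same group with probability $p$. So the expected number of uncut edges is the left side of (12), and $D_2(G)\le\beta_rn^2$.

If $r>100$, equality forces $t_r(G)=0$. By Turán's theorem, $G$ is then complete $r$-partite with equal parts. ∎

**Corollary 3.** Here $r$ may have either parity. Assign to the $r$ classes unit vectors with pairwise inner products $-\frac1{r-1}$, and let $f(v)$ be the vector of the class of $v$. Then $\|f(v)+f(v')\|^2$ equals $4$ within a class and $4p$ across classes. Applying the Rayleigh principle in each coordinate, and then (12), gives
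$$n\,q_{\min}(G)\le\sum_{vv'\in E}\|f(v)+f(v')\|^2=4\big(p\,e(G)+(1-p)D_r(G)\big)\le\Big(1-\frac2r\Big)n^2.\qquad∎$$

## References

[1] J. Balogh, I. Buczek, A. Grzesik, P. Kuc, *Balanced bipartite distance of $K_4$-free graphs*, arXiv:2605.05346.

[2] J. Balogh, C. Chen, B. Lidický, *Bipartite cuts in Ramsey–Turán style*, arXiv:2606.20397.

[3] J. Balogh, F. C. Clemen, B. Lidický, *10 problems for partitions of triangle-free graphs*, European J. Combin. 121 (2024).

[4] I. Buczek, A. Grzesik, P. Kuc, *Seeking the dense half in $K_4$-free graphs*, arXiv:2611.07082.

[5] L. de Lima, V. Nikiforov, C. Oliveira, *The clique number and the smallest $Q$-eigenvalue of graphs*, Discrete Math. 339 (2016); arXiv:1508.01784.

[6] P. Erdős, R. Faudree, J. Pach, J. Spencer, *How to make a graph bipartite*, J. Combin. Theory Ser. B 45 (1988), 86–98.

[7] S. Fajtlowicz, *Independence, clique size and maximum degree*, Combinatorica 4 (1984), 35–38.

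[8] Z. Füredi, *A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity*, J. Combin. Theory Ser. B 115 (2015), 66–71.

[9] P. Hu, B. Lidický, T. Martins, S. Norin, J. Volec, *Large multipartite subgraphs in $H$-free graphs*, Extended Abstracts EuroComb 2021, Trends in Mathematics 14, 707–713.

[10] B. Sudakov, *Making a $K_4$-free graph bipartite*, Combinatorica 27 (2007), 509–518.
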